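\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,esint}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\dive}{div}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{assumption}[thm]{Assumption}

\begin{document}

\title[Mollification and partial regularity]{Mollification and partial regularity for parabolic systems with Orlicz growth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2010]{35B65, 35K40, 46E30}
\keywords{Parabolic systems, Orlicz growth, partial regularity, mollification}

\begin{abstract}
We give a short, direct proof of the partial regularity theorem of Foss, Isernia, Leone and Verde for non-degenerate parabolic systems
\[
u_t-\dive a(Du)=0
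\]
with Orlicz growth. The solution is compared with one of its own spatial mollifications, and the energy inequality is started from a well-chosen time slice. No caloric approximation lemma, compactness argument, Lipschitz truncation or higher integrability is used. The proof needs fewer hypotheses on $a$, and for $n\ge3$ it includes the critical lower growth exponent $\frac{2n}{n+2}$.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the H\"older continuity, outside a relatively closed null set, of the spatial gradient of solutions to parabolic systems with general growth. Let $n\ge2$, $N\ge1$ and $T>0$, let $\Omega\subset\R^n$ be open and bounded, and put $\Omega_T=\Omega\times(-T,0)$. We study maps $u:\Omega_T\to\R^N$ that solve
\begin{equation}\label{P}
u_t-\dive a(Du)=0\quad\text{in }\Omega_T,
\end{equation}
where the growth and ellipticity of $a\in C^1(\R^{Nn},\R^{Nn})$ are measured by an $N$-function $\varphi$. A model is $a(\xi)=\frac{\varphi'(1+|\xi|)}{1+|\xi|}\xi$, but no radial structure is imposed.

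For systems with radial structure the gradient is H\"older continuous everywhere. See DiBenedetto and Friedman \cite{DF} for power growth, and Ok, Scilla and Stroffolini \cite{OSS1} for Orlicz growth. For general systems, Duzaar and Mingione \cite{DM} introduced the $\A$-caloric approximation lemma and used it to prove partial regularity under quadratic growth. Their method was carried over to superquadratic growth in \cite{DMS}, to subquadratic growth in \cite{Sch}, and to degenerate systems in \cite{BDM}.

The theorem considered here is due to Foss, Isernia, Leone and Verde \cite[Theorem 1.1]{FILV}. Their proof has two substantial components. One is an $\A$-caloric approximation lemma in Orlicz spaces, obtained from Simon's compactness theorem and maximal function estimates. The other is a parabolic Sobolev--Poincar\'e inequality, based on a Gagliardo--Nirenberg inequality of H\"ast\"o and Ok \cite{HO}. Ok, Scilla and Stroffolini \cite{OSS2} later treated degenerate systems, which we do not consider. In the non-degenerate regime they replace compactness by duality, Calder\'on--Zygmund estimates in Orlicz spaces and the parabolic Lipschitz truncation of \cite{DSSV}, and they use higher integrability of the gradient. Our purpose is to prove the theorem of \cite{FILV} without any of these tools.

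We work under the following hypotheses.

\begin{assumption}\label{ass}
The $N$-function $\varphi\in C^1([0,\infty))\cap C^2(0,\infty)$ satisfies
\[
p_0-1\le\frac{t\varphi''(t)}{\varphi'(t)}\le p_1-1\quad\text{for all }t>0,
\]
where $1<p_0\le p_1$ and $p_0\ge\frac{2n}{n+2}$. By decreasing $p_0$ and increasing $p_1$, we arrange that $p_0<2<p_1$.
\end{assumption}

For the $C^1$ field $a$ we require constants $L,\nu>0$ such that, for all $\xi,\eta\in\R^{Nn}$,
\begin{itemize}
\item[$(a_1)$] $|a(\xi)|\le L\varphi'(1+|\xi|)$;
\item[$(a_2)$] $Da(\xi)\eta\cdot\eta\ge\nu\varphi''(1+|\xi|)|\eta|^2$.
\end{itemize}
A \emph{weak solution} of \eqref{P} is a map $u\in C^0(-T,0;L^2(\Omega,\R^N))\cap L^1(-T,0;W^{1,1}(\Omega,\R^N))$ with $\varphi(|Du|)\in L^1(\Omega_T)$ and
\[
\int_{\Omega_T}\big(u\cdot\eta_t-a(Du)\cdot D\eta\big)\,dz=0\quad\text{for all }\eta\in C_c^\infty(\Omega_T,\R^N).
\]
For $z_0=(x_0,t_0)$ we write $Q_\rho(z_0)=B_\rho(x_0)\times(t_0-\rho^2,t_0)$, and $(f)_{z_0,\rho}$ is the mean of $f$ over this cylinder.

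\begin{thm}\label{main}
Suppose that Assumption~\ref{ass}, $(a_1)$ and $(a_2)$ hold, and let $u$ be a weak solution of \eqref{P}. Set $V(\xi)=\sqrt{\frac{\varphi'(1+|\xi|)}{1+|\xi|}}\,\xi$ and
\begin{align*}
\Sigma_1&=\Big\{z_0\in\Omega_T:\ \liminf_{\rho\to0}\fint_{Q_\rho(z_0)}|V(Du)-(V(Du))_{z_0,\rho}|^2\,dz>0\Big\},\\
\Sigma_2&=\Big\{z_0\in\Omega_T:\ \limsup_{\rho\to0}|(Du)_{z_0,\rho}|=+\infty\Big\}.
\end{align*}
Then $\Omega_0=\Omega_T\setminus(\Sigma_1\cup\Sigma_2)$ is open, $|\Omega_T\setminus\Omega_0|=0$, and
\[
Du,\ V(Du)\in C^{0,\frac\alpha2,\alpha}_{loc}(\Omega_0,\R^{Nn})\quad\text{for every }\alpha\in(0,1).
\]
\end{thm}

Here $C^{0,\frac\alpha2,\alpha}$ means H\"older continuity with exponent $\alpha$ for the parabolic distance $(|x-x'|^2+|t-t'|)^{1/2}$. Theorem~\ref{main} contains \cite[Theorem 1.1]{FILV}. That result assumes in addition the strict inequality $p_0>\frac{2n}{n+2}$, a growth bound for $Da$ and a global continuity condition on $Da$, called $(a_3)$ and $(a_4)$ there.

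The proof uses a single excess functional,
\begin{equation}\label{excess}
\Phi(z_0,\rho,A)=\fint_{Q_\rho(z_0)}G(|Du-A|)\,dz,\qquad A\in\R^{Nn},
\end{equation}
where $G$ is a fixed $N$-function, quadratic near zero and comparable to $\varphi$ near infinity. Suppose that $\Phi(0,1,A)\le\lambda^2$. Let $v=u-Ax$, and let $v^\sigma$ be its mollification in space at scale $\sigma$. The map $v$ solves the linearized system up to the divergence of a remainder whose $L^1$ norm is $o(\lambda)$ as $\lambda\to0$. For fixed $\sigma$, the mollified remainder is then $o(\lambda)$ in $L^1_tC^3_x$. So a linear estimate shows that $v^\sigma$ is \emph{uniformly} within $C\theta^2\lambda$ of an affine map on $Q_{2\theta}$. On the other hand, Jensen's inequality shows that $v-v^\sigma$ is negligible in the Orlicz sense if $\sigma$ is much smaller than $\theta$. A Caccioppoli inequality turns these two facts into decay of $\Phi$.

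The usual parabolic Caccioppoli inequality also contains a space-time $L^2$ norm of the solution, which is the troublesome term when $p_0<2$. We avoid it by cutting off only in space and starting from a time at which the energy of the slice is at most its average. The $L^2$ norm then appears on that one slice, where the embedding $W^{1,p_0}\subset L^2$ controls it. This is why no parabolic Sobolev--Poincar\'e inequality is needed.

Several ingredients have a history. Comparing a solution with its mollification is the method of Anzellotti and Giaquinta \cite{AG} for convex variational integrals, in the spirit of Schoen and Simon \cite{SS}; see also Gmeineder \cite{Gm}. Spatial convolutions also occur in \cite{FILV}, inside the compactness argument. The bound for the linearization remainder is the customary one in the $\A$-caloric method. The linear estimate, the selection of a good slice by averaging, and the final iteration are classical devices (cf.\ \cite{Ca,Ei}). Our contribution is to combine them so that the approximation lemma and the parabolic embedding theorems become unnecessary. Apart from basic real and Fourier analysis, the only result we quote is the Hardy--Littlewood--Sobolev inequality.

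Section~\ref{S:prel} collects the pointwise inequalities and the linear estimate. Section~\ref{S:cacc} contains the Caccioppoli inequality. Sections~\ref{S:poinc} and~\ref{S:lin} estimate $v-v^\sigma$ and $v^\sigma$, respectively. The decay of the excess is proved in Section~\ref{S:decay}, and Theorem~\ref{main} in Section~\ref{S:final}.

\section{Notation and Preliminary Results}\label{S:prel}

The hypotheses of Theorem~\ref{main} are in force throughout. We omit the center of a ball or cylinder when it is the origin, and $D$ denotes differentiation in $x$. The letter $M$ denotes a bound for the matrices at which we linearize. Unless otherwise stated, the positive constants $c,C$ depend only on $M$ and on the data $n,N,\varphi,a,p_0,p_1,\nu,L$. In particular, they never depend on the parameters $\theta,\sigma,\lambda$ used below.

\subsection{$N$-functions}
Define
\[
g(t)=\begin{cases}t,&0\le t\le1,\\ \varphi'(t)/\varphi'(1),&t\ge1,\end{cases}
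\qquad G(t)=\int_0^tg(s)\,ds.
\]
By Assumption~\ref{ass}, $\varphi'(t)/t^{p_0-1}$ is nondecreasing and $\varphi'(t)/t^{p_1-1}$ is nonincreasing. The same holds for $g$, because $p_0<2<p_1$. Hence $G$ is convex and, for $t\ge0$ and $s\ge1$,
\begin{equation}\label{G1}
g(st)\le s^{p_1-1}g(t),\qquad G(st)\le s^{p_1}G(t),\qquad G(t)\le tg(t)\le p_1G(t).
\end{equation}
In particular, $G(s+t)\le C(G(s)+G(t))$ for all $s,t\ge0$. Moreover,
\begin{equation}\label{G2}
G(t)=\tfrac12t^2\quad\text{for }t\le1,\qquad G(t)\ge\tfrac12t^{p_0}\quad\text{for }t\ge1.
\end{equation}
Since $G(t)+t\varphi'(1+t)\le C(1+\varphi(t))$, the functions $G(|Du-A|)$, $|V(Du)|^2$ and $|a(Du)|$ are integrable on $\Omega_T$.

If $0<\lambda\le1$, convexity gives $G(t)\ge\lambda t/2$ for $t\ge\lambda$. Thus $t\le\lambda+2G(t)/\lambda$ for all $t\ge0$, and
\begin{equation}\label{G3}
\fint G(|f|)\le\lambda^2\le1\quad\Longrightarrow\quad\fint|f|\le3\lambda.
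\end{equation}
We also need the following form of Young's inequality: for $s,t\ge0$, $\chi\in[0,1]$ and $\e\in(0,1]$,
\begin{equation}\label{young}
\chi^{p_1-1}g(s)\,t\le p_1\e\,\chi^{p_1}G(s)+p_1\e^{1-p_1}G(t).
\end{equation}
If $t\le\e\chi s$, this follows from $sg(s)\le p_1G(s)$. Otherwise, \eqref{G1} gives $\chi^{p_1-1}g(s)\le g(\chi s)\le g(t/\e)\le\e^{1-p_1}g(t)$, and we use $tg(t)\le p_1G(t)$.

The next lemma records the pointwise properties of $a$ and $V$. They are local versions of well-known inequalities (cf.\ \cite{DE}). We write
\[
a_A(\xi)=a(A+\xi)-a(A).
\]

\begin{lem}\label{L:alg}
The map $V$ is $C^1$ and onto. If $|A|\le M$ and $\xi\in\R^{Nn}$, then:
\begin{itemize}
\item[(a)] $a_A(\xi)\cdot\xi\ge c\,G(|\xi|)$ and $|a_A(\xi)|\le Cg(|\xi|)$;
\item[(b)] for each $\delta>0$ we have $|a_A(\xi)-Da(A)\xi|\le\delta|\xi|+C_\delta G(|\xi|)$, where $C_\delta$ depends only on $\delta$, $M$ and the data;
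\item[(c)] $G(|\xi|)\le C|V(A+\xi)-V(A)|^2$.
\end{itemize}
Furthermore, for arbitrary $A,\xi\in\R^{Nn}$ and with $C$ depending only on the data,
\begin{itemize}
\item[(d)] $|\xi|\le\frac12(1+|A|)+C|V(A+\xi)-V(A)|^2$.
\end{itemize}
\end{lem}

\begin{proof}
Let $H(t)=\varphi'(1+t)/(1+t)$, so that $V(\xi)=H(|\xi|)^{1/2}\xi$. Assumption~\ref{ass} gives
\[
H(t)\ge\varphi'(1)(1+t)^{p_0-2},\qquad t^2H(t)\ge c\,G(t),\qquad tH'(t)\ge-H(t),
\]
and $H(s)$ is comparable to $H(t)$ whenever $1+s$ is comparable to $1+t$. The radial map $V$ is onto because $tH(t)^{1/2}\to\infty$ as $t\to\infty$. It is $C^1$, and $DV(\xi)$ is symmetric with eigenvalues $H^{1/2}$ and $H^{1/2}(1+\frac{tH'}{2H})\ge\frac12H^{1/2}$, evaluated at $t=|\xi|$. Also, $(a_2)$ gives $Da(\xi)\eta\cdot\eta\ge\nu(p_0-1)H(|\xi|)|\eta|^2$. Integrating along a segment, we obtain
\begin{equation}\label{segment}
a_A(\xi)\cdot\xi\ge c|\xi|^2\int_0^1H(|A+s\xi|)\,ds,\qquad
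|V(A+\xi)-V(A)|\ge\frac{|\xi|}{2}\int_0^1H(|A+s\xi|)^{1/2}\,ds.
\end{equation}
If $|A|\le M$ and $s\in[\frac12,1]$, then $1+|A+s\xi|$ and $1+|\xi|$ agree up to a factor $2(1+M)$. So \eqref{segment} yields (c) and the first part of (a).

The second part of (a) follows for $|\xi|\le1$ from the local boundedness of $Da$. For $|\xi|\ge1$, condition $(a_1)$ gives $|a_A(\xi)|\le2L\varphi'((2+M)|\xi|)\le Cg(|\xi|)$.

For (b), the uniform continuity of $Da$ on bounded sets provides $s_0\in(0,1]$ such that the left-hand side is at most $\delta|\xi|$ when $|\xi|\le s_0$. When $|\xi|\ge s_0$, it is at most $C(g(|\xi|)+|\xi|)\le Cs_0^{-1}G(|\xi|)$.

For (d), we may assume that $|\xi|\ge\frac12(1+|A|)$. Then $1+|A+s\xi|\le3|\xi|$ for $s\in[0,1]$, and \eqref{segment} gives $|V(A+\xi)-V(A)|^2\ge c|\xi|^{p_0}\ge c|\xi|$, with $c$ independent of $A$.
\end{proof}

\subsection{Mollification}
Fix a nonnegative $\psi\in C_c^\infty(B_1)$ with $\int\psi\,dx=1$. Put $\psi_\sigma(x)=\sigma^{-n}\psi(x/\sigma)$ and $f^\sigma=\psi_\sigma*f$. The convolution is always taken in $x$ only. For every $j\ge0$,
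\begin{equation}\label{mollbound}
|D^jf^\sigma(x,t)|\le C(n,j)\,\sigma^{-n-j}\|f(\cdot,t)\|_{L^1(B_\sigma(x))}.
\end{equation}
Suppose that $v$ is continuous in time with values in $L^2$, and that $v_t=\dive b$ in distributions, with $b\in L^1$. Then $v^\sigma$ and all its spatial derivatives are continuous. Testing with $\psi_\sigma(x-\cdot)$ times a function of $t$ shows that
\begin{equation}\label{molleq}
v^\sigma(x,t_2)-v^\sigma(x,t_1)=\int_{t_1}^{t_2}\dive b^\sigma(x,t)\,dt.
\end{equation}
By \eqref{mollbound}, this identity can be differentiated in $x$ any number of times.

\subsection{Linear systems}
The following estimate is classical in nature (cf.\ \cite{Ca,Ei}). We include the proof because we need a right-hand side that is only integrable in time.

\begin{lem}\label{L:linear}
Let $\A$ be a linear map of $\R^{Nn}$ with $\A\xi\cdot\xi\ge\mu|\xi|^2$ and $|\A\xi|\le\Lambda|\xi|$, where $\mu>0$. Let $f:\overline Q_{1/2}\to\R^N$ be continuous together with all its spatial derivatives, and suppose that $f_t-\dive(\A Df)=F$ in $Q_{1/2}$. Then
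\[
\sup_{Q_{1/4}}\big(|f|+|Df|\big)\le C\int_{Q_{1/2}}|f|\,dz+C\int_{-1/4}^0\|F(\cdot,t)\|_{C^1(B_{1/2})}\,dt,
\]
where $C=C(n,N,\mu,\Lambda)$, provided the last integral is finite.
\end{lem}

\begin{proof}
For $k\in\R^n$ define the $N\times N$ matrix $S(k)$ by $S(k)y=(\A(y\otimes k))k$. Since $S(k)y\cdot y\ge\mu|k|^2|y|^2$, the operator norm of $e^{-sS(k)}$ is at most $e^{-\mu s|k|^2}$ for $s\ge0$. Repeated use of the formula $\partial e^{-S}=-\int_0^1e^{-sS}(\partial S)e^{-(1-s)S}\,ds$ bounds each derivative of $e^{-S(k)}$ by a polynomial times $e^{-\mu|k|^2}$. Hence $e^{-S}$ is the Fourier transform of a Schwartz function $K$, whose seminorms are controlled by $n,N,\mu,\Lambda$. For $t>0$, the kernel $\Gamma(x,t)=t^{-n/2}K(x/\sqrt t)$ has Fourier transform $e^{-tS(k)}$, and
\begin{equation}\label{kernel}
\|\Gamma(\cdot,t)\|_{L^1(\R^n)}\le C,\qquad|D^j\Gamma(x,t)|\le C(|x|+\sqrt t)^{-n-j}\quad(j=0,1,2).
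\end{equation}

Fix $\zeta\in C_c^\infty(B_{1/2}\times(-\frac14,\infty))$ with $\zeta=1$ on $Q_{3/8}$. By the product rule,
\[
(\zeta f)_t-\dive(\A D(\zeta f))=\zeta F+m_0f+\sum_{j=1}^n\partial_j(m_jf).
\]
The matrices $m_0,\dots,m_n$ are linear in the derivatives of $\zeta$, so they are bounded and vanish on $Q_{3/8}$. Take the Fourier transform in $x$ and solve the resulting ordinary differential equation. For $(x,t)\in Q_{1/4}$ this gives
\[
f(x,t)=\int_{-1/4}^t\Big[\Gamma(t-s)*(\zeta F)(s)+\Gamma(t-s)*(m_0f)(s)+\sum_{j=1}^n\partial_j\Gamma(t-s)*(m_jf)(s)\Big](x)\,ds.
\]
By the first bound in \eqref{kernel}, the first term and its gradient are at most $C\int_{-1/4}^0\|F(\cdot,s)\|_{C^1(B_{1/2})}\,ds$. The other terms involve only points $(y,s)\in Q_{1/2}\setminus Q_{3/8}$, and for these $|x-y|+\sqrt{t-s}\ge\frac18$. By the second bound in \eqref{kernel}, these terms and their gradients are at most $C\|f\|_{L^1(Q_{1/2})}$.
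\end{proof}

\section{Caccioppoli inequality}\label{S:cacc}

In the following energy estimate, the $L^2$ norm is taken at a single time, which we are free to choose.

\begin{lem}\label{L:cacc}
Let $u$ be a weak solution of \eqref{P} in an open cylinder containing $\overline Q_{2r}$, and let $\ell:\R^n\to\R^N$ be affine with $|D\ell|\le M$. Then, for every $\tau\in(-4r^2,-r^2)$,
\[
\int_{Q_r}G(|Du-D\ell|)\,dz\le C\int_{B_{2r}}|u(x,\tau)-\ell(x)|^2\,dx+C\int_{Q_{2r}}G\Big(\frac{|u-\ell|}{r}\Big)\,dz.
\]
\end{lem}

\begin{proof}
We may assume that the right-hand side is finite. Put $v=u-\ell$ and $b=a_{D\ell}(Dv)$, so that $v_t=\dive b$. Choose $\chi\in C_c^\infty(B_{2r})$ with $0\le\chi\le1$, $\chi=1$ on $B_r$ and $|D\chi|\le2/r$. Let $W=B_{2r}\times(\tau,0)$. For small $\sigma$, multiply the equation $v^\sigma_t=\dive b^\sigma$ from \eqref{molleq} by $\chi^{p_1}v^\sigma$ and integrate over $W$. Discarding the nonnegative term at $t=0$, we get
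\begin{equation}\label{energy}
\int_Wb^\sigma\cdot D(\chi^{p_1}v^\sigma)\,dz\le\frac12\int_{B_{2r}}\chi^{p_1}|v^\sigma(x,\tau)|^2\,dx.
\end{equation}

We now let $\sigma\to0$. The conjugate function $G^*$ satisfies $G^*(g(s))=sg(s)-G(s)\le p_1G(s)$, so Lemma~\ref{L:alg}(a) gives $G^*(|b|/C)\le p_1G(|Dv|)$. By the inequalities of Young and Jensen, on the support of $\chi$ we have
\[
|b^\sigma\cdot D(\chi^{p_1}v^\sigma)|\le C\big[G(|Dv|)+G(|v|/r)\big]^\sigma.
\]
The majorants converge in $L^1$, and the integrands in \eqref{energy} converge in measure. By Vitali's theorem, \eqref{energy} remains true with $b,v$ in place of $b^\sigma,v^\sigma$.

Expanding the derivative and using Lemma~\ref{L:alg}(a), we find
\[
\int_W\chi^{p_1}G(|Dv|)\,dz\le C\int_{B_{2r}}|v(x,\tau)|^2\,dx+C\int_W\chi^{p_1-1}g(|Dv|)\frac{|v|}{r}\,dz.
\]
Apply \eqref{young} to the last integrand with a small $\e$, and absorb the resulting gradient term on the left. Since $Q_r\subset W\subset Q_{2r}$, the lemma follows.
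\end{proof}

\section{Poincar\'e type inequalities}\label{S:poinc}

This section is purely spatial, and it is the only place where the condition $p_0\ge\frac{2n}{n+2}$ is used. We recall the Hardy--Littlewood--Sobolev inequality \cite[Chapter V, Theorem 1]{St}: for $1<p<n$,
\begin{equation}\label{HLS}
\big\||\cdot|^{1-n}*f\big\|_{L^{np/(n-p)}(\R^n)}\le C(n,p)\|f\|_{L^p(\R^n)}.
\end{equation}

\begin{lem}\label{L:poinc}
Let $v\in W^{1,1}(B_1,\R^N)$ with $E=\int_{B_1}G(|Dv|)\,dx<\infty$, and let $0<\sigma\le\frac14$. Then
\begin{align}
\int_{B_{1/2}}G\Big(\frac{|v-v^\sigma|}{\sigma}\Big)\,dx&\le E,\label{poinc1}\\
\int_{B_{1/2}}|v-v^\sigma|^2\,dx&\le C\big(\sigma^2E+E^{2/p_0}\big).\label{poinc2}
\end{align}
\end{lem}

\begin{proof}
Let $f=|Dv|$ in $B_1$ and $f=0$ elsewhere. Integrating $Dv$ along segments gives, for almost every $x\in B_{1/2}$,
\[
|v(x)-v^\sigma(x)|\le\int_0^\sigma\!\!\int_{B_1}\psi(y)f(x-sy)\,dy\,ds=\sigma\,(\kappa*f)(x),\qquad\kappa=\frac1\sigma\int_0^\sigma\psi_s\,ds.
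\]
The kernel $\kappa$ is nonnegative and has integral one, so \eqref{poinc1} follows from Jensen's inequality.

For \eqref{poinc2}, note that $\sigma\kappa(y)\le C\int_{|y|}^\infty s^{-n}\,ds\le C|y|^{1-n}$. Write $f=f_1+f_2$, where $f_1=f\mathbf 1_{\{f\le1\}}$. Then
\[
|v-v^\sigma|\le\sigma\,\kappa*f_1+C|\cdot|^{1-n}*f_2\quad\text{in }B_{1/2},
\]
and $\|f_1\|_{L^2}^2+\|f_2\|_{L^{p_0}}^{p_0}\le2E$ by \eqref{G2}. The first term has $L^2$ norm at most $\sigma\|f_1\|_{L^2}$. Since $1<p_0<n$ and $np_0/(n-p_0)\ge2$, \eqref{HLS} and H\"older's inequality bound the $L^2(B_{1/2})$ norm of the second term by $C\|f_2\|_{L^{p_0}}$.
\end{proof}

\section{Linearization}\label{S:lin}

We next show that, when the excess is small enough in terms of $\sigma$ and $\theta$, the mollified solution is uniformly close to an affine map.

\begin{lem}\label{L:lin}
Given $M$, $0<\theta\le\frac18$ and $0<\sigma\le\frac14$, there is $\lambda_1\in(0,1]$ with the following property. Let $u$ be a weak solution of \eqref{P} in an open cylinder containing $\overline Q_1$, and suppose that
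\[
|A|\le M,\qquad0<\lambda\le\lambda_1,\qquad\Phi(0,1,A)\le\lambda^2.
\]
Put $v=u-Ax$. Then there is an affine map $\ell:\R^n\to\R^N$ such that
\begin{equation}\label{flat}
|D\ell|\le C_1\lambda,\qquad\sup_{Q_{2\theta}}|v^\sigma-\ell|\le C_1\theta^2\lambda,
\end{equation}
where $C_1$ depends only on $M$ and the data.
\end{lem}

\begin{proof}
Let $\A=Da(A)$. By $(a_2)$ and the continuity of $Da$, it satisfies the hypotheses of Lemma~\ref{L:linear} with $\mu,\Lambda$ depending only on $M$ and the data. With $R=a_A(Dv)-\A Dv$, the map $w=v^\sigma$ solves
\begin{equation}\label{weq}
w_t-\dive(\A Dw)=\dive R^\sigma\quad\text{in }Q_{1/2}.
\end{equation}
Take $\delta=\sigma^{n+3}\theta^2$ in Lemma~\ref{L:alg}(b), and set $\lambda_1=\min\{1,\delta/C_\delta\}$. By \eqref{G3},
\[
\fint_{Q_1}|Dv|\,dz\le3\lambda,\qquad\fint_{Q_1}|R|\,dz\le3\delta\lambda+C_\delta\lambda^2\le4\sigma^{n+3}\theta^2\lambda.
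\]
Mollification does not increase the $L^1$ norm, and \eqref{mollbound} applies to $R$. Therefore
\begin{equation}\label{Rsmall}
\int_{Q_{1/2}}|Dw|\,dz\le C\lambda,\qquad\int_{-1/4}^0\|R^\sigma(\cdot,t)\|_{C^3(B_{1/2})}\,dt\le C\theta^2\lambda.
\end{equation}
Differentiate \eqref{weq} in $x_i$, and apply Lemma~\ref{L:linear} with $f=\partial_iw$ and $F=\partial_i\dive R^\sigma$. This gives
\begin{equation}\label{D2w}
\sup_{Q_{1/4}}\big(|Dw|+|D^2w|\big)\le C\lambda,
\end{equation}
and by continuity the bound also holds at $t=0$.

Define $\ell(x)=w(0,0)+Dw(0,0)x$, so that $|D\ell|\le C\lambda$. For $(x,t)\in Q_{2\theta}\subset Q_{1/4}$, Taylor's formula together with \eqref{weq}--\eqref{D2w} yields
\begin{align*}
|w(x,t)-\ell(x)|&\le|w(x,0)-\ell(x)|+\int_t^0\big(|\dive(\A Dw)|+|\dive R^\sigma|\big)(x,s)\,ds\\
&\le C\lambda\big(|x|^2+|t|+\theta^2\big)\le C\theta^2\lambda.\qedhere
\end{align*}
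\end{proof}

\section{Decay Estimates}\label{S:decay}

We now combine the three preceding sections to obtain decay of the excess \eqref{excess}. From here on, $u$ is a weak solution of \eqref{P} in $\Omega_T$.

\begin{lem}[Decay Estimate]\label{L:decay}
Given $M$ and $\alpha\in(0,1)$, there are $\theta\in(0,\frac18]$ and $\lambda_0\in(0,1]$ with the following property. If $\overline{Q_\rho(z_0)}\subset\Omega_T$ and
\[
|A|\le M,\qquad0<\lambda\le\lambda_0,\qquad\Phi(z_0,\rho,A)\le\lambda^2,
\]
then there is $A'\in\R^{Nn}$ such that
\[
|A'-A|\le C_1\lambda\qquad\text{and}\qquad\Phi(z_0,\theta\rho,A')\le\theta^{2\alpha}\lambda^2.
\]
\end{lem}

\begin{proof}
The map $\rho^{-1}u(x_0+\rho x,t_0+\rho^2t)$ solves the same system, so we may assume that $z_0=0$ and $\rho=1$. Let $\theta\in(0,\frac18]$, to be fixed at the end, and put $\sigma=\theta^{n+5}$. Take $\lambda_1$ from Lemma~\ref{L:lin}. Since $4/p_0>2$, we can choose $\lambda_0\in(0,\lambda_1]$ so that
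\begin{equation}\label{small}
(\lambda/\theta)^{4/p_0}\le\theta^{n+4}\lambda^2\quad\text{for }0<\lambda\le\lambda_0.
\end{equation}
Let $v=u-Ax$, let $\ell$ be given by Lemma~\ref{L:lin}, and set $A'=A+D\ell$. Then $|A'-A|\le C_1\lambda$ and $|A'|\le M+C_1$. We estimate the two terms in the Caccioppoli inequality by writing $v-\ell=(v-v^\sigma)+(v^\sigma-\ell)$.

For the space-time term, use the convexity bound $G(s/\theta)\le(\sigma/\theta)G(s/\sigma)$, and apply \eqref{poinc1} on almost every time slice. Together with \eqref{flat}, \eqref{G1} and \eqref{G2}, this gives
\begin{equation}\label{term1}
\int_{Q_{2\theta}}G\Big(\frac{|v-\ell|}{\theta}\Big)\,dz
\le C\frac\sigma\theta\int_{Q_1}G(|Dv|)\,dz+C\theta^{n+2}G(C_1\theta\lambda)\le C\theta^{n+4}\lambda^2.
\end{equation}

For the slice term, choose $\tau\in(-4\theta^2,-\theta^2)$ such that $v(\cdot,\tau)\in W^{1,1}(B_1,\R^N)$ and
\[
\int_{B_1}G(|Dv(x,\tau)|)\,dx\le\frac1{3\theta^2}\int_{Q_1}G(|Dv|)\,dz\le C\Big(\frac\lambda\theta\Big)^2.
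\]
Then \eqref{poinc2}, \eqref{flat} and \eqref{small} give
\begin{equation}\label{term2}
\int_{B_{2\theta}}|v(x,\tau)-\ell(x)|^2\,dx\le C\sigma^2\Big(\frac\lambda\theta\Big)^2+C\Big(\frac\lambda\theta\Big)^{4/p_0}+C\theta^n(\theta^2\lambda)^2\le C\theta^{n+4}\lambda^2.
\end{equation}

Apply Lemma~\ref{L:cacc} with $r=\theta$, with the affine map $Ax+\ell(x)$, and with $M+C_1$ in place of $M$. Inserting \eqref{term1} and \eqref{term2} and dividing by $|Q_\theta|$, we obtain
\[
\Phi(0,\theta,A')\le C_2\theta^2\lambda^2,
\]
where $C_2$ depends only on $M$ and the data. It remains to fix $\theta$ so that $C_2\theta^{2-2\alpha}\le1$. This determines $\sigma$, and then $\lambda_0$.
\end{proof}

\begin{lem}[Iteration]\label{L:iter}
Given $M\ge1$ and $\alpha\in(0,1)$, there are $\e_0,C_3>0$ with the following property. If $\overline{Q_\rho(z_0)}\subset\Omega_T$, $|A|\le M-1$ and $\Phi(z_0,\rho,A)\le\e_0^2$, then there is $P\in\R^{Nn}$ with $|P|\le M$ and
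\begin{equation}\label{camp}
\fint_{Q_r(z_0)}|Du-P|\,dz\le C_3\Big(\frac r\rho\Big)^\alpha\quad\text{for all }0<r\le\rho.
\end{equation}
\end{lem}

\begin{proof}
Take $\theta$ and $\lambda_0$ from Lemma~\ref{L:decay}, and put $\e_0=\min\{\lambda_0,(1-\theta^\alpha)/C_1\}$. Starting from $A_0=A$, we construct matrices $A_j$ with
\[
|A_j|\le M-\theta^{j\alpha},\qquad\Phi(z_0,\theta^j\rho,A_j)\le\theta^{2j\alpha}\e_0^2.
\]
Given $A_j$, Lemma~\ref{L:decay} with radius $\theta^j\rho$ and $\lambda=\theta^{j\alpha}\e_0$ provides $A_{j+1}$. It satisfies the required excess bound and $|A_{j+1}-A_j|\le\theta^{j\alpha}-\theta^{(j+1)\alpha}$, which closes the induction.

The sequence converges to some $P$ with $|P|\le M$ and $|P-A_j|\le\theta^{j\alpha}$. If $\theta^{j+1}\rho<r\le\theta^j\rho$, then \eqref{G3} gives
\[
\fint_{Q_r(z_0)}|Du-P|\,dz\le\theta^{-n-2}\fint_{Q_{\theta^j\rho}(z_0)}|Du-A_j|\,dz+\theta^{j\alpha}\le4\theta^{-n-2}\theta^{j\alpha}\le4\theta^{-n-3}\Big(\frac r\rho\Big)^\alpha.\qedhere
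\]
\end{proof}

\section{Partial regularity}\label{S:final}

\begin{proof}[Proof of Theorem~\ref{main}]
We have $Du\in L^1(\Omega_T)$ and $V(Du)\in L^2(\Omega_T)$. Lebesgue's differentiation theorem for parabolic cylinders therefore gives $|\Sigma_1\cup\Sigma_2|=0$.

Let $z_0\in\Omega_0$. There are radii $\rho_i\to0$ such that the means $(Du)_{z_0,\rho_i}$ are bounded and
\[
e_i:=\fint_{Q_{\rho_i}(z_0)}|V(Du)-(V(Du))_{z_0,\rho_i}|^2\,dz\to0.
\]
Since $V$ is onto, we can choose $A_i$ with $V(A_i)=(V(Du))_{z_0,\rho_i}$. Lemma~\ref{L:alg}(d), with $\xi=Du-A_i$, gives
\[
|A_i|\le|(Du)_{z_0,\rho_i}|+\fint_{Q_{\rho_i}(z_0)}|Du-A_i|\,dz\le|(Du)_{z_0,\rho_i}|+\tfrac12(1+|A_i|)+Ce_i.
\]
So there is $M$ with $|A_i|\le M-1$ for all $i$. By Lemma~\ref{L:alg}(c), $\Phi(z_0,\rho_i,A_i)\le Ce_i\to0$.

Fix $\alpha\in(0,1)$, and take $\e_0$ from Lemma~\ref{L:iter}. For a large $i$, the radius $\rho=\rho_i$ and the matrix $A=A_i$ satisfy
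\[
\overline{Q_\rho(z)}\subset\Omega_T\qquad\text{and}\qquad\Phi(z,\rho,A)<\e_0^2
\]
at $z=z_0$. Since $G(|Du-A|)$ is integrable, $\Phi(z,\rho,A)$ is continuous in $z$. Both conditions therefore hold for all $z$ in an open neighborhood $U\subset\R^{n+1}$ of $z_0$, which we take of parabolic diameter less than $\rho/2$. For each $z\in U$, Lemma~\ref{L:iter} provides $P(z)$ with $|P(z)|\le M$ such that \eqref{camp} holds with center $z$. At Lebesgue points $P(z)=Du(z)$, so $P$ represents $Du$ in $U$.

Let $z=(x,t)$ and $z'=(x',t')$ be distinct points of $U$ with $t'\le t$, and let $d$ be their parabolic distance. Then $Q_d(z')\subset Q_{2d}(z)$, and \eqref{camp} gives
\[
|P(z)-P(z')|\le\fint_{Q_d(z')}|Du-P(z')|+2^{n+2}\fint_{Q_{2d}(z)}|Du-P(z)|\le2^{n+4}C_3\Big(\frac d\rho\Big)^\alpha.
\]
Thus $Du\in C^{0,\frac\alpha2,\alpha}(U,\R^{Nn})$. The same holds for $V(Du)$, because $V$ is Lipschitz on $\{|\xi|\le M\}$.

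Finally, $Du$ and $V(Du)$ are continuous in $U$, so no point of $U$ belongs to $\Sigma_1\cup\Sigma_2$. Hence $U\subset\Omega_0$, and $\Omega_0$ is open. As $z_0\in\Omega_0$ and $\alpha\in(0,1)$ were arbitrary, the theorem is proved.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AG} G.~Anzellotti and M.~Giaquinta, \emph{Convex functionals and partial regularity}, Arch. Rational Mech. Anal. \textbf{102} (1988), 243--272.

\bibitem{BDM} V.~B\"ogelein, F.~Duzaar and G.~Mingione, \emph{The regularity of general parabolic systems with degenerate diffusion}, Mem. Amer. Math. Soc. \textbf{221} (2013), no.~1041.

\bibitem{Ca} S.~Campanato, \emph{Equazioni paraboliche del secondo ordine e spazi $\mathcal L^{2,\theta}(\Omega,\delta)$}, Ann. Mat. Pura Appl. (4) \textbf{73} (1966), 55--102.

\bibitem{DF} E.~DiBenedetto and A.~Friedman, \emph{H\"older estimates for nonlinear degenerate parabolic systems}, J. Reine Angew. Math. \textbf{357} (1985), 1--22.

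\bibitem{DE} L.~Diening and F.~Ettwein, \emph{Fractional estimates for non-differentiable elliptic systems with general growth}, Forum Math. \textbf{20} (2008), 523--556.

\bibitem{DSSV} L.~Diening, S.~Schwarzacher, B.~Stroffolini and A.~Verde, \emph{Parabolic Lipschitz truncation and caloric approximation}, Calc. Var. Partial Differential Equations \textbf{56} (2017), Paper No.~120.

\bibitem{DM} F.~Duzaar and G.~Mingione, \emph{Second order parabolic systems, optimal regularity, and singular sets of solutions}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{22} (2005), 705--751.

\bibitem{DMS} F.~Duzaar, G.~Mingione and K.~Steffen, \emph{Parabolic systems with polynomial growth and regularity}, Mem. Amer. Math. Soc. \textbf{214} (2011), no.~1005.

\bibitem{Ei} S.~D.~Eidelman, \emph{Parabolic Systems}, North-Holland, Amsterdam, 1969.

\bibitem{FILV} M.~Foss, T.~Isernia, C.~Leone and A.~Verde, \emph{$\A$-caloric approximation and partial regularity for parabolic systems with Orlicz growth}, arXiv:2203.11046.

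\bibitem{Gm} F.~Gmeineder, \emph{Partial regularity for symmetric-convex functionals of linear growth}, arXiv:1610.08943.

\bibitem{HO} P.~H\"ast\"o and J.~Ok, \emph{Higher integrability for parabolic systems with Orlicz growth}, J. Differential Equations \textbf{300} (2021), 925--948.

\bibitem{OSS1} J.~Ok, G.~Scilla and B.~Stroffolini, \emph{Regularity theory for parabolic systems with Uhlenbeck structure}, arXiv:2302.05649.

\bibitem{OSS2} J.~Ok, G.~Scilla and B.~Stroffolini, \emph{Partial regularity for degenerate parabolic systems with general growth via caloric approximations}, arXiv:2307.14779.

\bibitem{Sch} C.~Scheven, \emph{Partial regularity for subquadratic parabolic systems by $\A$-caloric approximation}, Rev. Mat. Iberoam. \textbf{27} (2011), 751--801.

\bibitem{SS} R.~Schoen and L.~Simon, \emph{A new proof of the regularity theorem for rectifiable currents which minimize parametric elliptic functionals}, Indiana Univ. Math. J. \textbf{31} (1982), 415--434.

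\bibitem{St} E.~M.~Stein, \emph{Singular Integrals and Differentiability Properties of Functions}, Princeton University Press, Princeton, 1970.

\end{thebibliography}

\end{document}
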